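# A Short Proof of the Value-Query Impossibility for Truthful Combinatorial Auctions with Submodular Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dobzinski proved that a universally truthful mechanism for combinatorial auctions with $m$ items and submodular bidders needs exponentially many value queries to approximate the welfare within $m^{\frac12-\epsilon}$. We give a short, self-contained proof. Earlier proofs extract a large, structured family of bundles from a bidder's price menu and hide a search problem in it. Ours uses no menus. It runs the mechanism on $m-1$ fixed symmetric valuations and shows that the bundles seen in these runs cover whatever the bidder wins with an additive valuation. One expectation computation then bounds the welfare. Randomized mechanisms need no separate treatment, and the bound applies to the expected number of queries.

# 1 Introduction

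How much welfare is lost by requiring an efficient auction to be truthful? This paper revisits the answer for submodular bidders who are accessed through value queries.

In a combinatorial auction, $m$ items are divided among $n$ bidders so as to maximize the sum of the bidders' values. A *value query* asks one bidder for his value for one bundle. When valuations are submodular and incentives are ignored, polynomially many value queries give a $2$-approximation [9], and even an $\frac{e}{e-1}$-approximation [13]. With truthfulness the known ratios are far worse: $O(\sqrt m)$ [5], later improved to $O(\sqrt{m/\log m})$ [12]. Dobzinski [3] showed that this gap is inherent. Our purpose is to prove his theorem as simply as we can.

## 1.1 Previous Technique: Large Structured Menus

Once the other bidders' reports are fixed, a truthful mechanism offers each bidder a menu of bundles and prices. The proof in [3] has four steps.

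1. Concentration bounds show that a good approximation forces some menu to be exponentially large.
2. The bundles are binned by size and price. This yields a large submenu of bundles with equal size and nearly equal price, whose strict supersets cost noticeably more.
3. A submodular valuation is tailored to this submenu. A case analysis shows that it hides the bidder's most profitable bundle.
4. A separate reduction extends the bound to randomized mechanisms.

Dobzinski and Vondrák [6] use structured submenus to prove computational hardness; the journal paper [7] presents both results. Daniely, Schapira and Shahaf [2, Appendix F.2] sketch a proof for deterministic mechanisms within their VC-dimension framework. It simplifies the third step but still starts from a large menu. For mechanisms that are truthful for general valuations, the relation between menu size and value queries is developed in [4].

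## 1.2 Our Results: Impossibility via Covering

**Theorem (Dobzinski [3]):** *Fix $0<\epsilon\le\frac12$. Every universally truthful $m^{\frac12-\epsilon}$-approximation mechanism for combinatorial auctions with submodular bidders that uses only value queries makes $e^{\Omega(m^{2\epsilon})}$ queries in expectation on some input.*

Our proof rests on one observation. Let a bidder report each of $m-1$ fixed valuations that depend only on the number of items received, and record the bundles that he is asked about or wins. Now let him report any valuation $v$ that gives every bundle at least its size, and suppose he wins $S$. Then *some recorded bundle contains $S$ and has at most $v(S)$ items.* If the bidder's favorite items are random, a short list of bundles fixed in advance is unlikely to contain one that is rich in them. So the welfare is low.

This observation replaces the first three steps above. The fourth disappears because the $m-1$ valuations do not depend on the mechanism or its coins. The same argument also gives the impossibility in [3] for flexible combinatorial public projects.

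Several ingredients are borrowed. The random additive instance is that of [3], with different weights. Obtaining submodularity from geometrically shrinking gaps comes from the hard valuations of [3] and the "bonus valuations" of [6]. Comparing a symmetric valuation with an indistinguishable modification of it is a familiar method; see [10], [8] and [3, Section 5]. Weak monotonicity [1] and the exponential-moment bound on a maximum are standard. Our contribution is the covering lemma (Lemma 3.3) and the proof it makes possible.

## 1.3 Open Questions

Dughmi and Vondrák [8] rule out an $m^\gamma$-approximation with polynomially many value queries, for some $\gamma>0$, even for mechanisms that are only truthful in expectation. Does their theorem have a comparably short proof? Our argument does not apply, since it uses truthfulness after the coins are fixed.

**Paper Organization**

Section 2 gives the definitions. Section 3 contains the entire proof of the main theorem. Section 4 applies it to public projects.

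# 2 Preliminaries

## 2.1 The Setting

There are $n$ bidders and a set $M$ of $m$ items. A *valuation* is a function $v:2^M\to\mathbb R_{\ge0}$ that is normalized ($v(\emptyset)=0$), non-decreasing and submodular:
$$v(X\cup\{j\})-v(X)\ \ge\ v(Y\cup\{j\})-v(Y)\qquad\text{for all } X\subsetneq Y,\ j\notin Y .$$
A deterministic mechanism makes adaptive value queries to $v_1,\dots,v_n$, and then outputs payments and disjoint bundles $S_1,\dots,S_n$. Its welfare is $\sum_i v_i(S_i)$. The largest possible welfare is denoted $\mathrm{OPT}$.

## 2.2 Truthfulness

A deterministic mechanism is *truthful* if, whatever the others report, each bidder maximizes his value minus his payment by reporting his true valuation. A *universally truthful* mechanism is a distribution over deterministic truthful mechanisms; we call the draw from this distribution the *coins*. It is an *$\alpha$-approximation* if its expected welfare is at least $\mathrm{OPT}/\alpha$ on every input.

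We need only one consequence of truthfulness, known as *weak monotonicity*. Fix the coins and the reports $v_{-i}$ of all bidders but $i$. If bidder $i$ wins $S$ by reporting $v$ and wins $T$ by reporting $w$, then
$$v(S)-v(T)\ \ge\ w(S)-w(T). \tag{1}$$
Indeed, if the two payments are $p$ and $p'$, truthfulness gives $v(S)-v(T)\ge p-p'\ge w(S)-w(T)$.

# 3 The Main Result: Combinatorial Auctions with Submodular Valuations

**Theorem 3.1** *Let $A$ be a universally truthful $\frac n{16}$-approximation mechanism for $n$ submodular bidders and $m$ items. If $A$ makes at most $q$ value queries in expectation on every input, then*
$$q\ \ge\ \frac{e^{m/n^2}}{m}-2 .$$

For the theorem of the introduction, take $n=\lceil 16m^{\frac12-\epsilon}\rceil\le 17m^{\frac12-\epsilon}$. This gives $q\ge e^{m^{2\epsilon}/289}/m-2$.

The quantitative statement in [3] has $\frac n{10}$ in place of $\frac n{16}$, and a larger polynomial in the denominator. For a ratio $\alpha$, both bounds have an exponent of order $m/\alpha^2$, ours with a smaller constant. The mechanisms of Qiu and Weinberg [12] show that this order is optimal when $m/\alpha^2=\Omega(\log m)$.

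The proof has two parts. Section 3.1 covers the bundles that a bidder can win by a short list. Section 3.2 deduces that the welfare on a random instance is small.

## 3.1 The Covering Lemma

For an integer $1\le k<m$ and a nonempty bundle $S$, define
$$u_k(X)=2^k-\big\lfloor 2^{\,k-|X|}\big\rfloor,\qquad\qquad
u_k^S(X)=\begin{cases}2^k, & X\supseteq S;\\ u_k(X), & \text{otherwise.}\end{cases}$$
Both functions equal $2^k$ on bundles with more than $k$ items. Hence they differ only on bundles $X$ with $X\supseteq S$ and $|X|\le k$.

**Claim 3.2** *The functions $u_k$ and $u_k^S$ are valuations.*

**Proof:** Since $u_k=u_k^M$, it suffices to consider $w=u_k^S$. Let $f=2^k-w$. Then $f(X)=2^{k-|X|}$ if $|X|\le k$ and $X\not\supseteq S$, and $f(X)=0$ otherwise. So $f(\emptyset)=2^k$, and $0\le f(Y)\le f(X)/2$ whenever $X\subsetneq Y$. In particular, $w$ is normalized and non-decreasing. For $X\subsetneq Y$ and $j\notin Y$,
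$$f(X)-f(X\cup\{j\})\ \ge\ f(X)/2\ \ge\ f(Y)\ \ge\ f(Y)-f(Y\cup\{j\}),$$
so $w$ is submodular. □

Fix the coins, a bidder $i$, and the other reports $v_{-i}$. Run $A$ on $(u_k,v_{-i})$ for each $1\le k<m$. Let $\mathcal Q$ consist of $\emptyset$, $M$, and all bundles that bidder $i$ is queried about or wins in these runs.

**Lemma 3.3 (Covering)** *Let $v$ be a valuation with $v(Y)\ge|Y|$ for all $Y$, and let $S$ be the bundle that bidder $i$ wins on $(v,v_{-i})$. Then some $X\in\mathcal Q$ satisfies $X\supseteq S$ and $|X|\le v(S)$.*

**Proof:** If $S=\emptyset$, take $X=\emptyset$. If $v(S)\ge m$, take $X=M$. Otherwise $k=\lfloor v(S)\rfloor$ satisfies $1\le k<m$.

Suppose that no such $X$ exists. Then $u_k^S$ and $u_k$ agree on all of $\mathcal Q$. The mechanism therefore gets the same answers on $(u_k^S,v_{-i})$ as on $(u_k,v_{-i})$, and gives bidder $i$ the same bundle $T$ in both runs. As $T\in\mathcal Q$, we have $u_k^S(T)=u_k(T)$. Applying (1) with $w=u_k^S$ gives
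$$v(S)\ \ge\ v(T)+2^k-u_k(T)\ \ge\ |T|+\big\lfloor 2^{\,k-|T|}\big\rfloor\ \ge\ k+1,$$
where the last step uses $\lfloor 2^d\rfloor\ge d+1$ for every integer $d$. This contradicts $k=\lfloor v(S)\rfloor$. □

## 3.2 The Welfare on a Random Instance

For $r\ge1$, an *$r$-random valuation* is the additive valuation
$$v(Y)=|Y|+\tfrac r4\,|Y\cap D|,$$
where the set $D$ contains each item with probability $\frac1r$, independently of the other items and of the coins.

**Lemma 3.4** *Let $A$ be universally truthful and make at most $q$ value queries in expectation on every input. Fix $i$ and $v_{-i}$. If bidder $i$ reports an $r$-random valuation $v$ and wins $S$, then*
$$\mathbb E[v(S)]\ \le\ 2\,\mathbb E|S|+\tfrac r2\ln\big(m(q+2)\big),$$
*where the expectations are over $D$ and the coins.*

**Proof:** Let $Z=\frac2r\big(v(S)-2|S|\big)$. By the definition of $v$, and with $X\in\mathcal Q$ as in Lemma 3.3,
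$$Z=|S\cap D|-\tfrac2r\,v(S)\ \le\ |X\cap D|-\tfrac2r|X| .$$
Hence
$$e^Z\ \le\ \sum_{Y\in\mathcal Q}e^{|Y\cap D|-2|Y|/r}.$$
The family $\mathcal Q$ depends on the coins but not on $D$. For each fixed $Y$ we have $\mathbb E\,e^{|Y\cap D|}=\big(1+\frac{e-1}r\big)^{|Y|}\le e^{2|Y|/r}$. So, given the coins, every term of the sum has expectation at most $1$. It follows that
$$\mathbb E\,e^Z\ \le\ \mathbb E|\mathcal Q|\ \le\ 2+(m-1)(q+1)\ \le\ m(q+2).$$
Jensen's inequality gives $\mathbb E Z\le\ln\big(m(q+2)\big)$, which is the claim. □

**Proof of Theorem 3.1:** Give the bidders independent $n$-random valuations, with sets $D_1,\dots,D_n$. A given item lies in some $D_i$ with probability $1-(1-\frac1n)^n\ge1-\frac1e>\frac58$, and it is then worth more than $\frac n4$ to that bidder. Thus $\mathbb E[\mathrm{OPT}]\ge\frac{5nm}{32}$, and the expected welfare of $A$ is at least $\frac{16}n\cdot\frac{5nm}{32}=\frac{5m}2$.

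Now apply Lemma 3.4 to each bidder $i$, conditioned on $v_{-i}$, and sum over $i$. Since $\sum_i|S_i|\le m$,
$$\frac{5m}2\ \le\ \sum_i\mathbb E[v_i(S_i)]\ \le\ 2m+\frac{n^2}2\ln\big(m(q+2)\big).$$
Therefore $\ln\big(m(q+2)\big)\ge m/n^2$. □

# 4 Flexible Combinatorial Public Projects

In a combinatorial public project [11], the mechanism selects one bundle and all bidders receive it. In the flexible version [3], any bundle with at most $K$ items may be selected. Inequality (1) and Lemmas 3.3 and 3.4 concern a single bidder and the bundle he receives, so they hold here with the same proofs.

**Theorem 4.1** *Let $K$ and $r$ be positive integers with $Kr\le m$. Let $A$ be a universally truthful $\frac r{16}$-approximation mechanism for flexible combinatorial public projects with size bound $K$ and one submodular bidder. If $A$ makes at most $q$ value queries in expectation on every input, then $q\ge e^{K/r}/m-2$.*

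Taking $r=\lceil16m^{\frac12-\epsilon}\rceil$ and $K=\lfloor m/r\rfloor$ shows that an $m^{\frac12-\epsilon}$-approximation again requires $e^{\Omega(m^{2\epsilon})}$ queries.

**Proof:** Give the bidder an $r$-random valuation, and fix $K$ disjoint blocks of $r$ items each. Each block meets $D$ with probability more than $\frac58$. Selecting one item of $D$ from every block that meets $D$ shows that $\mathbb E[\mathrm{OPT}]\ge\frac{5rK}{32}$. So the expected welfare of $A$ is at least $\frac{5K}2$. By Lemma 3.4, it is at most $2K+\frac r2\ln\big(m(q+2)\big)$. Hence $\ln\big(m(q+2)\big)\ge K/r$. □
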